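\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\spt}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{G(n,m)}
\newcommand{\qA}{\dim_{\mathrm{qA}}}
\newcommand{\dA}{\dim_{\mathrm A}}
\newcommand{\HH}{\mathcal H}
\numberwithin{equation}{section}

\title[Optimal projection bounds for intermediate dimensions]
{Optimal Projection Bounds and Attainable Direction Dependence
for Intermediate Dimensions of Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We find the best almost-everywhere lower bound for the intermediate
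dimensions of projections of a measure, given its upper and lower
dimension functions and its Assouad spectrum. It improves the
quasi-Assouad bound of Zang, Zhao, Zhao and Zhou and is attained for
all data that can occur. We also determine the sharp exceptional
exponent for orthogonal projections, again for all data. Finally, we
characterize, up to null sets, the ways in which the projected
dimension functions of one measure can depend on the direction.
\end{abstract}
\maketitle

\section{Introduction}

The intermediate dimensions of a measure were defined by Angelini,
Molter and Tejada~\cite{AMT}. They record how little mass a point of
the support can carry throughout a window of radii $[r,r^\theta]$, and
at $\theta=1$ they reduce to the Minkowski dimensions of~\cite{FFK}.
Projection can only add mass to a ball, so it never raises these
dimensions. It lowers them when the light points are hidden behind
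heavier parts of the measure.

For compact sets the projected intermediate dimensions are almost
everywhere constant~\cite{BFF}. Zang, Zhao, Zhao and Zhou~\cite{ZZZZ}
showed that this fails for measures. They also proved that the
projection $\mu_V$ of $\mu$ onto almost every $m$-plane $V$ satisfies
\begin{equation}\label{eq:old}
 \left[\frac1{\dim_\theta\mu}
   +\left(\frac1m-\frac1q\right)_+\right]^{-1}
 \le\dim_\theta\mu_V\le\dim_\theta\mu,\qquad q=\qA\mu,
\end{equation}
for upper and for lower dimensions. The case $q\le m$, where nothing
is lost, is also in~\cite{ZZZZ2}. The paper~\cite{ZZZZ} refines
\eqref{eq:old} to a two-parameter estimate, bounds the exceptional
sets, and proves sharpness for special families of source functions.
Three questions remain. What is the best bound for arbitrary source
functions, when mass growth is described by the whole Assouad spectrum
in place of the single number $q$? What is the corresponding
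exceptional exponent? In which ways can the projected dimensions depend
on the direction? We answer all three. The last answer,
Theorem~\ref{thm:class}, is a necessary and sufficient condition and
contains the first.

Throughout, $1\le m<n$ are integers, and $\mu$ is a Borel probability
measure on $\R^n$ with compact support $K$. We write $P_V$ for the
orthogonal projection onto $V\in\G$, $\mu_V$ for $(P_V)_\#\mu$, and
$\gamma$ for the invariant probability on $\G$. The upper and lower
intermediate dimensions are $\dim_\theta^+$ and $\dim_\theta^-$, and
a statement containing $\pm$ is made for both signs. We use
$1/\infty=0$, $1/0=\infty$ and $\inf\varnothing=\infty$.

\subsection{Projection bounds and preservation}

Let $\dA^\lambda\mu$ be the Assouad spectrum of $\mu$, and put
\[
 \varphi_\mu(\lambda)
 =\lim_{\lambda'\downarrow\lambda}(1-\lambda')\dA^{\lambda'}\mu
 \quad(0\le\lambda<1),\qquad
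 \varphi_\mu(\lambda)=0\quad(\lambda\ge1).
\]
Taking the limit changes at most countably many values, and none if
$q<\infty$. The \emph{source data} of $\mu$ are the triple
$(\varphi,D^-,D^+)$ with $\varphi=\varphi_\mu$ and
$D^\pm(\theta)=\dim_\theta^\pm\mu$. They determine $q$.

A \emph{profile} is a nondecreasing function
$f:[0,\infty)\to[0,\infty)$ with $f(0)=0$. It models a point at which
the ball of radius $r^a$ has mass $r^{f(a)}$. For $0<\theta\le1$ and
$0<\alpha<\infty$ define
\[
 I_\theta(f)=\sup_{t>0}\ \inf_{\theta t\le a\le t}\frac{f(a)}a,
 \qquad
 \Pi_\alpha f(a)=\inf_{0\le b\le a}\{f(b)+\alpha(a-b)\},
\]
and let $\Pi_\infty f=f$. For $0<\kappa\le1$ and finite
$0\le s\le\varphi(0)$, put
\begin{equation}\label{eq:f}
 f_{\kappa,s}(b)=\sup_{\kappa\le a\le1}a\bigl(s-\varphi(b/a)\bigr)_+.
\end{equation}
This is the least profile that is at least $sa$ on $[\kappa,1]$ and
grows no faster than $\varphi$ allows. Our bound is
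\begin{equation}\label{eq:L}
 L_\alpha^\pm(\theta)
 =\sup\bigl\{I_\theta(\Pi_\alpha f_{\kappa,s}):
   0<\kappa\le1,\ 0\le s\le D^\pm(\kappa),\ s<\infty\bigr\}.
\end{equation}
It depends only on the source data.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item[(i)] For $\gamma$-almost every $V$,
\[
 L_m^\pm(\theta)\le\dim_\theta^\pm\mu_V\le\dim_\theta^\pm\mu,
 \qquad0<\theta\le1.
\]
\item[(ii)] There is a measure $\mu'$ on $\R^n$ with the same source
data as $\mu$ such that, for $\gamma$-almost every $V$,
\[
 \dim_\theta^\pm\mu'_V=L_m^\pm(\theta),\qquad0<\theta\le1.
\]
\end{enumerate}
\end{theorem}

Thus the source data force almost-everywhere preservation at $\theta$
if and only if $L_m^\pm(\theta)=D^\pm(\theta)$. A single term of
\eqref{eq:L} already gives a bound in closed form. For
$0<s,\alpha<\infty$ put
\begin{equation}\label{eq:tau}
 \tau_\alpha(s)=\sup_{0\le\lambda\le1}
 \left(\lambda+\frac{\min\{s,\varphi(\lambda)\}}\alpha\right).
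\end{equation}

\begin{corollary}\label{cor:explicit}
For $\gamma$-almost every $V$, and every $\theta$ for which
$s=\dim_\theta^\pm\mu$ is positive and finite,
\[
 \dim_\theta^\pm\mu_V\ge\frac s{\tau_m(s)}.
\]
\end{corollary}

Replacing $\varphi(\lambda)$ by the larger function $q(1-\lambda)$
turns this into \eqref{eq:old}. If $\max\{m,s\}<q<\infty$, the
corollary is strictly stronger than \eqref{eq:old} unless
$\dA^{1-s/q}\mu=q$. Example~\ref{ex:sqrt} shows the size of the gain.
There $m=1$, $q=\infty$ and $D^\pm(\theta)=1/(2-\theta)$. At
$\theta=1$, \eqref{eq:old} gives $1/2$, the best choice of parameter in
\cite[Theorem~4.2(i)]{ZZZZ} gives $(\sqrt5-1)/2$, and
$L_1^\pm(1)=4/5$. For $\theta\le1/2$ our bound gives preservation,
which neither earlier estimate does.

For box dimensions of projections of sets, the upper Assouad spectrum
was first used by Falconer, Fraser and Shmerkin~\cite{FFS}.
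Zhang~\cite{Zhang} combined it with intermediate dimensions. These
results are the nearest analogues of Theorem~\ref{thm:main}(i).

\subsection{Exceptional directions}

Put $n_0=m(n-m-1)$, so that $\dim\G=n_0+m$. For $0<d<\infty$ let
\[
 \beta^\pm=\beta^\pm(\theta,d)
 =\inf\{\alpha>0:L_\alpha^\pm(\theta)\ge d\}.
\]

\begin{theorem}\label{thm:exc}
\begin{enumerate}
\item[(i)] If $\beta^\pm\le m$, then
$\HH^{n_0+\beta^\pm}\{V:\dim_\theta^\pm\mu_V<d\}=0$.
\item[(ii)] Over all measures $\mu'$ on $\R^n$ with the source data
of $\mu$,
\[
 \sup_{\mu'}\ \dim_{\mathrm H}\{V:\dim_\theta^\pm\mu'_V<d\}
 =n_0+\min\{\beta^\pm,m\}.
\]
\item[(iii)] For lower dimensions, one measure $\mu'$ attains this
supremum for all $\theta$ and $d$ simultaneously.
\end{enumerate}
\end{theorem}

The exponent $\beta^\pm$ is at most the exponent $b_*$ of
\cite[Theorem~1.4]{ZZZZ}, and the two agree when the spectrum is as
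large as $q$ and $D^+$ permit (Corollary~\ref{cor:bstar}). Hence $b_*$
is sharp for every source function, if only $q$ and the source
functions are prescribed. This settles a question from
\cite[Section~9]{ZZZZ}. Part~(iii) answers, for lower dimensions, the
question asked there about attainment by a single measure.

\subsection{Radial projections}

For a centre $z\notin K$, let $\mu_z$ be the image of $\mu$ under
$\pi_z(x)=(x-z)/|x-z|$.

\begin{theorem}\label{thm:radial}
Let $n=m+1$.
\begin{enumerate}
\item[(i)] If $0<\alpha\le m$, then for $\HH^{1+\alpha}$-almost every
$z\notin K$ we have $\dim_\theta^\pm\mu_z\ge L_\alpha^\pm(\theta)$
for all $\theta$.
\item[(ii)] The measure in Theorem~\ref{thm:main}(ii) can be chosen so
that, for Lebesgue-almost every centre $z$,
$\dim_\theta^\pm\mu'_z=L_m^\pm(\theta)$ for all $\theta$.
\end{enumerate}
\end{theorem}

\subsection{Dependence on the direction}

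A function $\Phi:(0,1]\to[0,\infty]$ is \emph{regular} if it is
nondecreasing and $\Phi(\theta)/\theta$ is nonincreasing. A triple
$(\varphi,D^-,D^+)$ is \emph{admissible} if the following hold.
\begin{enumerate}
\item[(A1)] The function $\varphi:[0,\infty)\to[0,\infty]$ is
nonincreasing and right-continuous, vanishes on $[1,\infty)$, and
satisfies
$\varphi(\lambda\lambda')\le\varphi(\lambda)+\lambda\varphi(\lambda')$
for $0<\lambda,\lambda'\le1$.
\item[(A2)] $0\le D^-\le D^+\le D^+(1)=\varphi(0)$.
\item[(A3)] $L_\infty^\pm=D^\pm$.
\end{enumerate}

\begin{theorem}\label{thm:class}
A triple is the source data of a measure on $\R^n$ if and only if it
is admissible. Fix such a triple, and let
$\Phi^\pm:\G\times(0,1]\to[0,\infty]$. The following are equivalent.
\begin{enumerate}
\item[(a)] There is a measure $\mu$ with these source data such that,
for $\gamma$-almost every $V$,
\[
 \dim_\theta^\pm\mu_V=\Phi^\pm(V,\theta),\qquad0<\theta\le1.
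\]
\item[(b)] Each $\Phi^\pm(\cdot,\theta)$ is $\gamma$-measurable. For
$\gamma$-almost every $V$, the functions $\Phi^\pm(V,\cdot)$ are
regular and
\[
 \Phi^-(V,\cdot)\le\Phi^+(V,\cdot),\qquad
 L_m^\pm\le\Phi^\pm(V,\cdot)\le D^\pm.
\]
\end{enumerate}
The measure in {\rm(a)} can be taken to have countable support.
\end{theorem}

For instance, let $m<q<\infty$. Every measurable function
$\G\to[m,q]$ is almost everywhere the Minkowski dimension of the
projections of a measure whose intermediate and quasi-Assouad
dimensions all equal $q$. The closest earlier result is
\cite[Proposition~9.1]{ZZZZ}. It realizes two functions in general,
and finitely many in the plane, all of the form
$(1/p+1/(a\theta))^{-1}$. Fraser and K\"aenm\"aki~\cite{FK} proved a
realization theorem for the Assouad dimension of projections of planar
sets.

\subsection{Methods and organization}

The lower bound comes from following the profile of one light point.
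The spectrum forces this profile to dominate some $f_{\kappa,s}$, and
averaging over the projections replaces it by $\Pi_\alpha f_{\kappa,s}$.
The averaging is a logarithmic form of the kernel argument in
\cite{FH,BFF,AMT,ZZZZ}. Describing dimensions by functions of the
logarithmic scale is also standard; see the classifications for sets
by Banaji and Rutar~\cite{BR} and by Rutar~\cite{Rutar}, where the
inequality in (A1) appears.

For the converse we take two ideas from~\cite{ZZZZ}: geometrically
separated layers with polynomial weights, and hiding light points
behind a regular set. The new layer realizes an arbitrary profile
$f_{\kappa,s}$. It carries a discretized regular set, which we call a
screen, at every scale where the profile meets its Lipschitz minorant.
These screens lower the projected profile as far as possible and
leave the source data unchanged. Cutting apertures in them produces
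the dependence on the direction.

Section~\ref{sec:def} fixes definitions, and
Sections~\ref{sec:profile}--\ref{sec:exc} prove the lower bounds.
The layers are built in Section~\ref{sec:layers}.
Sections~\ref{sec:sharp} and~\ref{sec:sharpexc} use them to prove
sharpness, and Section~\ref{sec:class} proves Theorem~\ref{thm:class}.

\section{Dimensions of measures}\label{sec:def}

Put $\rho=1/16$, and take all logarithms to base $16$. Balls are
closed. For a finite measure $\eta$ write
\[
 M_\eta(x,a)=-\log\eta(B(x,\rho^a)).
\]
This is nondecreasing in $a$, and nonnegative if $\eta$ is a
probability.

\begin{definition}[\cite{AMT}]
For $0<\theta\le1$, $\dim_\theta^+\mu$ is the infimum of those $s\ge0$
for which there is $c>0$ with the following property: for all small
$r$, each $x\in K$ satisfies $\mu(B(x,u))\ge cu^s$ for some
$u\in[r,r^\theta]$. Requiring this only along a sequence $r\to0$
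defines $\dim_\theta^-\mu$. Equivalently,
\begin{equation}\label{eq:dim}
 \dim_\theta^+\mu=\limsup_{T\to\infty}\ \sup_{x\in K}\
 \inf_{\theta T\le a\le T}\frac{M_\mu(x,a)}a,
\end{equation}
and $\dim_\theta^-\mu$ is the corresponding lower limit.
\end{definition}

Both dimension functions are regular, and neither increases under a
Lipschitz map; see \cite[Proposition~3.7 and Lemma~5.9]{AMT} and
\cite[Lemma~2.3]{ZZZZ}. A regular function is continuous and finite,
or else identically infinite. So an inequality between regular
functions need only be checked at rational points.

\begin{definition}[see \cite{HT}]
For $0<\lambda<1$, the Assouad spectrum is given by
\[
 (1-\lambda)\dA^\lambda\mu=\varphi_0(\lambda):=
 \limsup_{T\to\infty}\ \sup_{x\in K}
 \frac{M_\mu(x,T)-M_\mu(x,\lambda T)}T.
\]
For $\delta>0$, let $q_\delta$ be the infimum of those $h$ for which
$M_\mu(x,a)-M_\mu(x,b)\le h(a-b)+O(1)$, uniformly for $x\in K$, large
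$b$ and $a\ge(1+\delta)b$. Then
$q=\qA\mu=\lim_{\delta\downarrow0}q_\delta$.
\end{definition}

The next lemma collects standard facts, in a form that allows infinite
values.

\begin{lemma}\label{lem:phi}
The function $\varphi_\mu$ satisfies {\rm(A1)}, and
\[
 \varphi_\mu(0)=\dim_1^+\mu,\qquad
 q=\sup_{0\le\lambda<1}\frac{\varphi_\mu(\lambda)}{1-\lambda}.
\]
If $q<\infty$, then $\varphi_\mu$ is continuous and equals $\varphi_0$
on $(0,1)$.
\end{lemma}

\begin{proof}
Clearly $\varphi_0$ is nonincreasing. Splitting an increment at
$\lambda T$ gives
$\varphi_0(\lambda\lambda')\le\varphi_0(\lambda)+\lambda\varphi_0(\lambda')$.
Passing to right limits proves (A1).

We have $\varphi_0\le\dim_1^+\mu$. By compactness,
$M^*(T)=\sup_xM_\mu(x,T)$ is finite. If $h>\varphi_0(\lambda)$, then
$M^*(T)\le hT+M^*(\lambda T)$ for large $T$, and iteration gives
$\dim_1^+\mu\le h/(1-\lambda)$. Letting $\lambda\downarrow0$ proves
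the first identity.

The inequality $\varphi_0(\lambda)\le q(1-\lambda)$ is immediate. It
gives $\varphi_0(\lambda\lambda')-\varphi_0(\lambda)\le
q(\lambda-\lambda\lambda')$ when $q<\infty$, and hence the last
assertion. Now let $h$ exceed the supremum in the statement, so that
$\varphi_0(\lambda)<h(1-\lambda)$ for every $\lambda$. For large $b$
and $a\ge(1+\delta)b$, sum the increments along
$a,\lambda a,\lambda^2a,\dots$ until the sequence first reaches
$[0,b]$. This gives
\[
 M_\mu(x,a)-M_\mu(x,b)\le h(a-\lambda b)
 \le h\Bigl(1+\frac{1-\lambda}\delta\Bigr)(a-b).
\]
Letting $\lambda\uparrow1$ shows that $q_\delta\le h$.
\end{proof}

For $\varphi$ satisfying (A1), put $\omega(b,a)=a\varphi(b/a)$. This is
homogeneous of degree one, nonincreasing in $b$ and nondecreasing
in $a$.

\begin{lemma}\label{lem:f}
The function $f=f_{\kappa,s}$ is a profile. It satisfies
$f(b)\le s\min\{b,1\}$, with equality for $b\ge\kappa$, and
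\begin{equation}\label{eq:growth}
 f(a)-f(b)\le\omega(b,a),\qquad0\le b<a.
\end{equation}
For every profile $g$, the function $\theta\mapsto I_\theta(g)$ is
regular. Hence each $L_\alpha^\pm$ is regular.
\end{lemma}

\begin{proof}
Iterating (A1) gives $\varphi(\lambda^k)\le\varphi(\lambda)/(1-\lambda)$.
Therefore $\varphi(\lambda)\ge(1-\lambda)\varphi(0)\ge(1-\lambda)s$,
and each term in \eqref{eq:f} is at most $s\min\{a,b\}$. For
$b\ge\kappa$, the term $a=\min\{b,1\}$ gives equality.
Inequality \eqref{eq:growth} follows at once for $b=0$. For $b>0$ it
follows from
$\omega(b,a')\le\omega(b,a)+\omega(a,a')$, which is (A1) when
$a'\ge a$ and monotonicity when $a'<a$.

Clearly $I_\theta(g)$ is nondecreasing in $\theta$. Let
$\theta<\theta'$, and suppose that $g(a)\ge da$ on $[\theta't,t]$.
Then $g(a)\ge(\theta/\theta')da$ on $[\theta't,\theta't/\theta]$,
so $I_\theta(g)\ge(\theta/\theta')I_{\theta'}(g)$.
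\end{proof}

\section{The profile estimate}\label{sec:profile}

We now connect profiles with measures. Let $N_1<N_2<\cdots$ be
positive integers and let $x_l\in K$. We say that $(x_l,N_l)$
\emph{witnesses} a profile $g$ for $\mu$ if
\[
 \liminf_{l\to\infty}\frac{M_\mu(x_l,aN_l)}{N_l}\ge g(b)
 \qquad\text{whenever }0\le b<a.
\]
The witness is \emph{dense} if $N_{l+1}/N_l\to1$.

\begin{lemma}\label{lem:witness}
If $g$ has a witness, then $\dim_\theta^+\mu\ge I_\theta(g)$ for all
$\theta$. If it has a dense witness, the same holds for
$\dim_\theta^-\mu$.
\end{lemma}

\begin{proof}
Suppose that $g(a)\ge da$ on $[\theta t,t]$, and fix
$0<\varepsilon<1$. Put $a_j=\theta t(1+\varepsilon)^j$, and let $J$ be
the last index with $a_J\le t$. For all large $l$,
\[
 M_\mu(x_l,a_{j+1}N_l)\ge(1-\varepsilon)da_jN_l,\qquad0\le j\le J.
\]
Let $(1+\varepsilon)tN_l\le T\le(1+\varepsilon)^2tN_l$. Each
$u\in[\theta T,T]$ satisfies
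$a_{j+1}N_l\le u\le(1+\varepsilon)^3a_jN_l$ for some $0\le j\le J$.
Thus $M_\mu(x_l,u)/u\ge(1-\varepsilon)(1+\varepsilon)^{-3}d$.
These values of $T$ are unbounded, and for a dense witness they include
all large numbers. Now apply \eqref{eq:dim}.
\end{proof}

\begin{lemma}\label{lem:source}
Define $f_{\kappa,s}$ using $\varphi_\mu$. If $s<\dim_\kappa^+\mu$,
then $f_{\kappa,s}$ has a witness. If $s<\dim_\kappa^-\mu$, it has a
dense witness.
\end{lemma}

\begin{proof}
By \eqref{eq:dim}, with $T$ rounded up to an integer, there are
$(x_l,N_l)$ such that $M_\mu(x_l,aN_l)\ge saN_l-s$ for
$\kappa\le a\le1$. In the second case the $N_l$ can be all large
integers. Fix $0\le b<b'$ and $a\in[\kappa,1]$, and let $\ell\ge0$ be
the lower limit of $M_\mu(x_l,b'N_l)/N_l$. If $b'\ge a$, then
$\ell\ge sa$. If $b'<a$, then
\[
 \ell\ge sa-a\varphi_0(b'/a)\ge a\bigl(s-\varphi_\mu(b/a)\bigr).
\]
The supremum over $a$ gives $\ell\ge f_{\kappa,s}(b)$.
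\end{proof}

Next let $\nu$ be a finite Borel measure on a metric space $\Xi$. Let
$\pi_\xi$, $\xi\in\Xi$, be maps from $K$ to a Euclidean space, with
$\pi_\xi(x)$ jointly continuous in $(\xi,x)$, and put
$\mu_\xi=(\pi_\xi)_\#\mu$. The family is \emph{$\alpha$-transversal}
if
\begin{equation}\label{eq:trans}
 \nu\{\xi:|\pi_\xi x-\pi_\xi y|\le r|x-y|\}\lesssim r^\alpha,
 \qquad r>0,\quad x,y\in K,\quad x\ne y.
\end{equation}

\begin{lemma}\label{lem:average}
Assume \eqref{eq:trans}. If $(x_l,N_l)$ witnesses $f$ for $\mu$, then
$(\pi_\xi x_l,N_l)$ witnesses $\Pi_\alpha f$ for $\mu_\xi$, for
$\nu$-almost every $\xi$.
\end{lemma}

\begin{proof}
Fix a rational $a>0$ and an integer $J\ge1$. Put $b_j=ja/J$, and write
$x=x_l$, $N=N_l$. Divide $K$ by the spheres about $x$ of radii
$\rho^{b_jN}$, $1\le j\le J$. Fubini's theorem and \eqref{eq:trans}
give
\[
 \int\mu_\xi\bigl(B(\pi_\xi x,\rho^{aN})\bigr)\,d\nu(\xi)
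 \lesssim\rho^{\alpha(a-b_1)N}
 +\sum_{j=1}^J\mu\bigl(B(x,\rho^{b_jN})\bigr)\rho^{\alpha(a-b_{j+1})N}.
\]
The $j$th mass is at most $\rho^{(f(b_{j-1})-o(1))N}$, and
\[
 f(b_{j-1})+\alpha(a-b_{j+1})\ge\Pi_\alpha f(a)-2\alpha a/J.
\]
The exponent $\alpha(a-b_1)$ obeys the same bound. Since $J$ is
arbitrary, the integral is at most $\rho^{(\Pi_\alpha f(a)-o(1))N}$.
As $\sum_l\rho^{\varepsilon N_l}<\infty$ for each $\varepsilon>0$,
Markov's inequality and the Borel--Cantelli lemma give
\[
 \liminf_{l\to\infty}M_{\mu_\xi}(\pi_\xi x_l,aN_l)/N_l
 \ge\Pi_\alpha f(a)
\]
for almost every $\xi$. This holds for all rational $a$ at once, and
monotonicity completes the proof.
\end{proof}

\section{Quantitative projection bounds}\label{sec:bounds}

The three lemmas combine to give the lower bound for any transversal
family.

\begin{theorem}\label{thm:transversal}
The source data of $\mu$ are admissible. If \eqref{eq:trans} holds,
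then for $\nu$-almost every $\xi$,
\[
 \dim_\theta^\pm\mu_\xi\ge L_\alpha^\pm(\theta),\qquad0<\theta\le1.
\]
\end{theorem}

\begin{proof}
We claim that, for $0<\alpha\le\infty$, the supremum \eqref{eq:L} may
be restricted to rational pairs with $s<D^\pm(\kappa)$. Given any pair
with $0<s\le D^\pm(\kappa)$, regularity provides rational
$\kappa'\le\kappa$ and $s'<s$ with $s'<D^\pm(\kappa')$ and $s-s'$
arbitrarily small. Then $f_{\kappa',s'}\ge f_{\kappa,s}-(s-s')$, and
the same holds after applying $\Pi_\alpha$. Testing on a fixed window
$[\theta t,t]$ proves the claim.

Lemmas~\ref{lem:source}, \ref{lem:average} and~\ref{lem:witness},
applied to these countably many pairs, give the projection bound.
Without Lemma~\ref{lem:average} they give $L_\infty^\pm\le D^\pm$.
The reverse inequality holds because $I_\theta(f_{\theta,s})\ge s$.
This is (A3), and Lemma~\ref{lem:phi} gives (A1) and (A2).
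\end{proof}

For orthogonal projections we use the following estimate
\cite[inequality~(5.12)]{Mattila}. If $0<\alpha\le m$ and a measure
$\nu$ on $\G$ satisfies $\nu(B(V,r))\lesssim r^{n_0+\alpha}$, then
\begin{equation}\label{eq:mattila}
 \nu\{V:|P_Vy|\le r|y|\}\lesssim r^\alpha,\qquad y\ne0,\quad r>0.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
By \eqref{eq:mattila}, the orthogonal projections are $m$-transversal
with respect to $\gamma$. Apply Theorem~\ref{thm:transversal}. The
upper bound holds because $P_V$ is Lipschitz.
\end{proof}

Each term of \eqref{eq:L} has an explicit lower bound.

\begin{proposition}\label{prop:two}
For $0<\alpha<\infty$, $0<\kappa,\theta\le1$ and finite
$0<s\le\varphi(0)$,
\begin{equation}\label{eq:two}
 I_\theta(\Pi_\alpha f_{\kappa,s})\ge
 \min\left\{s,\ \left[\frac1\alpha+\frac\kappa\theta
 \left(\frac{\tau_\alpha(s)}s-\frac1\alpha\right)\right]^{-1}\right\}.
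\end{equation}
\end{proposition}

\begin{proof}
Write $f=f_{\kappa,s}$, and let $d$ be the right-hand side. Taking
$\lambda=0$ in \eqref{eq:tau} shows that
$\Delta=\kappa(\alpha\tau_\alpha(s)-s)\ge0$, so $d\le\alpha$. For
$b=\lambda\kappa\le\kappa$, the term $a=\kappa$ in \eqref{eq:f} gives
\[
 f(b)\ge\kappa\bigl(s-\min\{s,\varphi(\lambda)\}\bigr)\ge\alpha b-\Delta.
\]
Put $t=s/d\ge1$. The definition of $d$ gives
$(\alpha-d)\theta t\ge\Delta$. Let $\theta t\le a\le t$ and
$0\le b\le a$. If $b\le\kappa$, then
$f(b)+\alpha(a-b)\ge\alpha a-\Delta\ge da$. If $b>\kappa$, then
$f(b)=s\min\{b,1\}\ge db$, and again $f(b)+\alpha(a-b)\ge da$. Hence
$\Pi_\alpha f(a)\ge da$ on $[\theta t,t]$.
\end{proof}

Since $\tau_m(s)\ge1$, the case $\kappa=\theta$, $\alpha=m$ proves
Corollary~\ref{cor:explicit}. By Lemma~\ref{lem:phi},
\begin{equation}\label{eq:tauq}
 \tau_\alpha(s)\le1+s\left(\frac1\alpha-\frac1q\right)_+,
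\end{equation}
so \eqref{eq:two} contains both \eqref{eq:old} and the two-parameter
estimate \cite[Theorem~4.2(i)]{ZZZZ}. If $\max\{m,s\}<q<\infty$, the
function $\lambda+\min\{s,q(1-\lambda)\}/m$ has its only maximum at
$\lambda=1-s/q$. As $\varphi$ is continuous, equality in
\eqref{eq:tauq} for $\alpha=m$ then requires $\dA^{1-s/q}\mu=q$.

\section{Exceptional directions and centres}\label{sec:exc}

We pass from transversal measures to Hausdorff measures by Frostman's
lemma, as in~\cite{ZZZZ}. For a jointly continuous family over a compact
space, $\xi\mapsto\dim_\theta^\pm\mu_\xi$ is Borel
\cite[Lemma~5.1]{ZZZZ}. By regularity, the set of $\xi$ for which
$\dim_\theta^\pm\mu_\xi<L_\alpha^\pm(\theta)$ at some $\theta$ is
therefore Borel.

\begin{proposition}\label{prop:exc}
Let $0<\alpha\le m$. For $\HH^{n_0+\alpha}$-almost every $V\in\G$, we
have $\dim_\theta^\pm\mu_V\ge L_\alpha^\pm(\theta)$ for all $\theta$.
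\end{proposition}

\begin{proof}
Otherwise Frostman's lemma gives a nonzero measure $\nu$ on the set of
failure with $\nu(B(V,r))\lesssim r^{n_0+\alpha}$. By
\eqref{eq:mattila}, this contradicts Theorem~\ref{thm:transversal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exc}(i)]
We have $\Pi_\alpha f(a)\le\alpha a$, and
$(\alpha/\alpha')\Pi_{\alpha'}f\le\Pi_\alpha f\le\Pi_{\alpha'}f$ for
$\alpha<\alpha'$. So $L_\alpha^\pm(\theta)$ is at most $\alpha$, and it
is continuous and nondecreasing in $\alpha$. Thus $\beta^\pm\ge d$ and
$L_{\beta^\pm}^\pm(\theta)\ge d$. Apply Proposition~\ref{prop:exc} with
$\alpha=\beta^\pm$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:radial}(i)]
It suffices to consider centres in a compact set disjoint from $K$.
There $|\pi_zx-\pi_zy|\gtrsim|x-y|\operatorname{dist}(z,\ell)$, where
$\ell$ is the line through $x$ and $y$; see \cite[Lemma~5.5]{ZZZZ}.
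The centres within distance $O(r)$ of $\ell$ are covered by $O(1/r)$
balls of radius $r$. Hence \eqref{eq:trans} holds whenever
$\nu(B(z,r))\lesssim r^{1+\alpha}$. Conclude as in
Proposition~\ref{prop:exc}.
\end{proof}

\section{Screens and layered measures}\label{sec:layers}

In this section $(\varphi,D^-,D^+)$ is a fixed admissible triple. We
first build a finitely supported measure that realizes one profile,
and then assemble such measures at separated scales.

\subsection{A single layer}

A \emph{screen} of dimension $\alpha\in(0,m]$ is a nonempty compact
$\alpha$-Ahlfors regular set $\Sigma\subset S^{n-1}$. For an integer
$k\ge0$, let $\Sigma[k]$ be a maximal $\rho^k$-separated subset. There
is $C\ge1$ such that, for integers $0\le l\le k$, $y\in\R^n$ and
$p\in\Sigma$,
\begin{equation}\label{eq:net}
 \#\bigl(\Sigma[k]\cap B(y,\rho^l)\bigr)\le C\rho^{-\alpha(k-l)},\qquad
 \#\bigl(\Sigma[k]\cap B(p,2\rho^l)\bigr)\ge C^{-1}\rho^{-\alpha(k-l)}.
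\end{equation}
A \emph{pattern} $(\kappa,s,v,\Sigma,\Sigma^*)$ consists of a pair
$(\kappa,s)$ as in \eqref{eq:f}, a unit vector $v$, and two screens of
the same dimension $\alpha$. Let $C$ satisfy \eqref{eq:net} for both.

Fix a pattern and an integer $i\ge3$. Put $f=f_{\kappa,s}$, $N=i^2$ and
$N^*=\lfloor\kappa N\rfloor$. For real $a\ge0$ and integers $k\ge0$,
define
\[
 F(a)=N\bigl(f(a/N)-f(2i/N)\bigr)_+,\qquad
 G(k)=\min_{c\in\{0,\dots,k\}}\{F(c)+\alpha(k-c)\}.
\]
Both functions are nondecreasing, are at most $sN$, and vanish up to
$2i$. Also $F$ is constant from $N$ on, $G(k+1)\le G(k)+\alpha$, and
\begin{equation}\label{eq:FG}
\begin{gathered}
 Nf(a/N)-2is\le F(a)\le Nf(a/N),\qquad F(a)-F(b)\le\omega(b,a),\\
 G(k)\le N\,\Pi_\alpha f(k/N)+m.
\end{gathered}
\end{equation}
The first line comes from Lemma~\ref{lem:f}, and the second from
rounding down the variable in the definition of $\Pi_\alpha f$.

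A \emph{contact} is an integer $c\in[2i,N)$ with $G(c)=F(c)$. Let $c^+$
be the largest $k\ge c$ with $G(k)=F(c)+\alpha(k-c)$. Then
\begin{equation}\label{eq:contact}
 G(k)=F(c)+\alpha(k-c)\le F(k),\qquad k=c,\dots,c^+.
\end{equation}
If $c\in[2i,N)$ attains the minimum defining $G(k)$, then $c$ is a
contact and $c^+\ge k$.

Put $x_c=\rho^cv$ for $2i\le c<N$, and $x_N=0$. The \emph{layer} $\eta$
is the sum of the following \emph{clusters}. Each has a level $c$ and a
depth $e$.
\begin{itemize}
\item For $2i\le c\le N$, a \emph{spine atom} of mass $\rho^{F(c)}$ at
$x_c$. Here $e=c$.
\item For each contact $c$, a \emph{fine cluster} with $e=c^+$. It has
an atom of mass $\rho^{G(e)}$ at $x_b+\frac14\rho^cp$ for every
$c<b\le N$ and $p\in\Sigma[e-c]$.
\item For each contact $c$, a \emph{coarse cluster} with
$e=\min\{c^+,\max\{c,N^*\}\}$. It has an atom of mass $\rho^{G(e)}$ at
$x_b+\frac12\rho^cp$ for every $c<b\le N$ and $p\in\Sigma^*[e-c]$.
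\end{itemize}
There are at most $3N$ clusters. By \eqref{eq:net} and
\eqref{eq:contact}, one of level $c$ has mass at most $CN\rho^{F(c)}$.
At a level $c<N$, the values of $|y|/\rho^c$ on the three kinds of
cluster lie in $\{1\}$, $[\frac3{16},\frac5{16}]$ and
$[\frac7{16},\frac9{16}]$. Hence $\spt\eta\subset B(0,\rho^{2i})$, and
a cluster of level $c$ is at distance at least $\rho^c/8$ from all the
others.

For $y$ in a cluster of level $c$ and depth $e$, put
\[
 H_y(a)=F(\min\{a,c\})+\alpha\bigl(\min\{a,e\}-c\bigr)_+.
\]
In particular $H_y=F$ for $y=x_N$. The first lemma says that $H_y$
describes the mass about $y$, and that it obeys the growth condition up
to a small error.

\begin{lemma}\label{lem:balls}
For $y\in\spt\eta$ and integers $k\ge0$,
\begin{equation}\label{eq:balls}
 \eta(B(y,2\rho^k))\ge C^{-1}\rho^{H_y(k)},\qquad
 \eta(B(y,\rho^{k+1}))\le3CN^2\rho^{H_y(k)}.
\end{equation}
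Moreover $H_y(k)\le F(k)$, and for real $0\le b<a$,
\begin{equation}\label{eq:H}
 H_y(a)-H_y(b)\le\omega(b,a)+m+\frac{ma}{2i}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Ball masses.}
Suppose that $k<c$. The first ball contains $x_{\max\{k,2i\}}$, which
has mass $\rho^{F(k)}$. The second lies in $B(0,\rho^k/8)$, so it meets
only clusters of level greater than $k$. This proves \eqref{eq:balls}
for $k<c$.

For $k\ge c$, the second ball meets only the cluster of $y$. If that is
a spine atom, both bounds are clear. Otherwise the cluster is a sum of
at most $N$ translated nets, whose atoms have mass
$\rho^{F(c)+\alpha(e-c)}$. Apply \eqref{eq:net} with
$l=\min\{k,e\}-c$ to every translate for the upper bound. For the lower
bound, apply it to a translate containing $y$ if $k\le e$, and use the
atom at $y$ if $k>e$.

\emph{Growth.}
By \eqref{eq:contact}, $H_y\le F$ at integers, and so $H_y\le F+m$
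everywhere. As $H_y$ is constant from $e$ on, we may assume $a\le e$
in \eqref{eq:H}. If $b\le c$, then
$H_y(a)-H_y(b)\le F(a)+m-F(b)$, and \eqref{eq:FG} applies. If $b>c$,
put $a'=ca/b\in(c,e)$. By \eqref{eq:FG} and \eqref{eq:contact},
\[
 \omega(b,a)=\frac bc\,\omega(c,a')
 \ge\frac bc\bigl(F(a')-F(c)\bigr)
 \ge\frac bc\bigl(\alpha(a'-c)-m\bigr)
 =\alpha(a-b)-\frac{mb}c.
\]
Since $H_y(a)-H_y(b)=\alpha(a-b)$ and $c\ge2i$, this proves
\eqref{eq:H}.
\end{proof}

Let $\pi$ be a $1$-Lipschitz map on $B(0,2\rho^{2i})$. A screen
\emph{blocks} $\pi$ if, for every $b$, it contains a vector $p$ with
$\pi(x_b+tp)=\pi(x_b)$ for $0\le t\le\rho^{2i}$. A screen that meets
$V^\perp$ blocks $P_V$. Define a profile $f^*$ by
\[
 f^*=\Pi_\alpha f\ \text{ on }[0,\kappa),\qquad
 f^*=f\ \text{ on }[\kappa,\infty).
\]

\begin{lemma}\label{lem:blocked}
For $y\in\spt\eta$ and $a\ge0$, the inequality
\begin{equation}\label{eq:control}
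 M_{\pi_\#\eta}(\pi y,a)\le Ng\bigl((a+2)/N\bigr)+m+\log C
\end{equation}
holds with $g=f$. It holds with $g=\Pi_\alpha f$ if $\Sigma$ blocks
$\pi$, and with $g=f^*$ if $\Sigma^*$ blocks $\pi$. Moreover,
\begin{equation}\label{eq:fstar}
 I_\theta(f^*)\le\max\bigl\{I_\theta(\Pi_\alpha f),\
 s\min\{1,\theta/\kappa\}\bigr\}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Mass estimates.}
Put $k=\lceil a\rceil+1$, so that $2\rho^k\le\rho^a$ and $k\le a+2$.
The case $g=f$ follows from Lemma~\ref{lem:balls} and \eqref{eq:FG}.
For the other cases it suffices, by \eqref{eq:FG}, to show that
\begin{equation}\label{eq:hidden}
 \pi_\#\eta(B(\pi y,2\rho^k))\ge C^{-1}\rho^{G(k)}
\end{equation}
for all $k$ if $\Sigma$ blocks $\pi$, and for $k\le N^*$ if $\Sigma^*$
does. For $k\le2i$ this is contained in \eqref{eq:balls}. So let
$k>2i$, and let $c\ge2i$ attain the minimum defining $G(k)$.

First take $y=x_b$. We prove \eqref{eq:hidden} with the smaller radius
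$\rho^k$. If $b\le c$, the atom at $x_b$ has mass
$\rho^{F(b)}\ge\rho^{G(k)}$. If $b>c$, then $c$ is a contact. The
cluster of level $c$ built from the blocking screen has depth $e\ge k$.
Let $p$ be the vector of this screen that belongs to $x_b$. By
\eqref{eq:net}, its net has at least $C^{-1}\rho^{-\alpha(e-k)}$ points
within $2\rho^{k-c}$ of $p$. The corresponding atoms in the translate
by $x_b$ are mapped into $B(\pi x_b,\rho^k)$. Their total mass is at
least $C^{-1}\rho^{G(e)-\alpha(e-k)}=C^{-1}\rho^{G(k)}$.

Now let $y$ lie in a fine or coarse cluster, of level $c'$ and depth
$e'$. If $k\le c'$, then $|y-x_N|\le\rho^k$, and we use the bound just
proved at $x_N$. If $k>c'$, then $H_y(k)=G(\min\{k,e'\})\le G(k)$, and
we use \eqref{eq:balls}.

\emph{Proof of \eqref{eq:fstar}.}
Suppose that $f^*(a)\ge da$ on $[\theta t,t]$. If $\theta t\ge\kappa$,
then $dt\le s\min\{t,1\}$ gives $d\le s\min\{1,\theta/\kappa\}$. If
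$\theta t<\kappa$, then $\Pi_\alpha f(\theta t)\ge d\theta t$, and so
$d\le\alpha$. Let $\theta t\le a\le t$. For $\theta t\le b\le a$ we
have $f(b)\ge f^*(b)\ge db$, and hence $f(b)+\alpha(a-b)\ge da$. For
$b<\theta t$,
\[
 f(b)+\alpha(a-b)\ge\Pi_\alpha f(\theta t)+\alpha(a-\theta t)\ge da.
\]
Thus $d\le I_\theta(\Pi_\alpha f)$.
\end{proof}

The \emph{aperture} of the pattern is the open set
\[
 U=\Bigl\{V\in\G:|P_Vv|<\min_{p\in\Sigma}|P_Vp|\Bigr\}.
\]
For most directions in it, the origin remains light after projection
at scales finer than $\rho^{N^*}$.

\begin{lemma}\label{lem:open}
Suppose that $\alpha=m$. There is a set $\mathcal B\subset\G$ with
$\gamma(\mathcal B)\lesssim_{n,m}CN^2\rho^{mi}$ such that
\[
 \eta_V(B(0,\rho^a))\le3CN^2\rho^{F(a-i-1)},\qquad
 V\in U\setminus\mathcal B,\quad a\ge N^*+i+1.
\]
\end{lemma}

\begin{proof}
Let $\mathcal B$ consist of those $V$ for which $|P_Vv|\le\rho^i$, or
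$|P_Vy|\le\rho^{\max\{c,N^*\}+i}$ for some atom $y$ of a coarse cluster
of level $c$. Such a cluster has at most
$CN\rho^{-m(\max\{c,N^*\}-c)}$ atoms, each with $|y|\ge\rho^c/4$. The
bound on $\gamma(\mathcal B)$ follows from \eqref{eq:mattila}.

Let $V\in U\setminus\mathcal B$. A nonzero spine atom or a fine atom
$y$ of level $c$ satisfies
\[
 |P_Vy|\ge\Bigl(\frac14-\frac1{16}\Bigr)\rho^c|P_Vv|>\rho^{c+i+1}.
\]
Together with the condition on coarse atoms, this shows that every
nonzero atom projecting into $B(0,\rho^a)$ has level greater than
$a-i-1$. Sum the masses of these clusters and of the atom at $0$, whose
mass $\rho^{F(N)}$ is at most $\rho^{F(a-i-1)}$.
\end{proof}

\subsection{Separated layers}

Let $\mathcal T_1,\mathcal T_2,\dots$ be finite nonempty lists of
patterns. Choose integers $3\le i_1<i_2<\cdots$ with $i_{j+1}>i_j^4$,
such that $i_j$ is at least $j\,\#\mathcal T_j$ and at least the numbers
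$s$ and $C$ of every pattern in $\mathcal T_j$. The indices
$i_j\le i<i_{j+1}$ form \emph{stage $j$}. During this stage we run
through $\mathcal T_j$ cyclically, and let $\eta_i$ be the layer of
index $i$ built from the current pattern. Fix a unit vector $v_0$, put
$z_i=\rho^iv_0$, and define
\begin{equation}\label{eq:mu}
 \mu=Z^{-1}\sum_{i\ge i_1}\frac{i^{-2}}{\eta_i(\R^n)}\,
 (x\mapsto z_i+x)_\#\eta_i,\qquad Z=\sum_{i\ge i_1}i^{-2}.
\end{equation}
Note that $1\le\eta_i(\R^n)\le3i^5$. The support $K$ consists of $0$
and the translated layers, so it is countable and compact. Layer $i$ is
at distance at least $\rho^i/2$ from the rest of $K$. We keep the
notation $H_y$ after translation, and set $H_y=0$ at the limit point
$y=0$.

The condition $i_j\ge j\,\#\mathcal T_j$ has the following consequence.
\begin{itemize}
\item[($*$)] If every sufficiently late list contains a pattern with a
given property, then consecutive indices of layers with that property
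have ratio tending to $1$.
\end{itemize}

We claim that, uniformly for $y\in K$ and $a\ge2$,
\begin{equation}\label{eq:global}
 H_y(a-2)-O(\log a)\le M_\mu(y,a)\le H_y(a+2)+O(\log a).
\end{equation}
If $y$ is in layer $i$ and $a>2i-1$, then $B(y,\rho^a)$ meets no other
layer and $\log i=O(\log a)$. So \eqref{eq:global} follows from
\eqref{eq:balls}. If $a\le2i-1$ or $y=0$, then $H_y(a-2)=0$. In this
case the ball contains a whole layer of index $O(a)$: layer $i$ if
$i\le a+2$, and layer $\max\{\lceil a\rceil+1,i_1\}$ otherwise. Hence
\begin{equation}\label{eq:coarse}
 0\le M_\mu(y,a)=O(\log a)\qquad\text{if }a\le2i-1\text{ or }y=0,
\end{equation}
which proves the claim.

Now let $\pi$ be $1$-Lipschitz on a set that contains $K$ and the balls
$B(z_i,2\rho^{2i})$ for all large $i$. We say that $g$ \emph{controls}
layer $i$ if \eqref{eq:control} holds for $\eta_i$ and the map
$x\mapsto\pi(z_i+x)$.

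\begin{lemma}\label{lem:upper}
Fix $\theta$. Suppose that, for all large $j$, every layer of stage $j$
is controlled by a profile $g$ with $I_\theta(g)\le d_j$. Then
\[
 \dim_\theta^+\pi_\#\mu\le\limsup_{j\to\infty}d_j,\qquad
 \dim_\theta^-\pi_\#\mu\le\liminf_{j\to\infty}d_j.
\]
\end{lemma}

\begin{proof}
Let $y$ lie in a layer $i$ controlled by $g$, with
$I_\theta(g)<d<\infty$, and put $N=i^2$. By \eqref{eq:control} for
$a>2i-1$ and \eqref{eq:coarse} otherwise,
\[
 M_{\pi_\#\mu}(\pi y,a)\le Ng\bigl((a+2)/N\bigr)+O(\log a).
\]
Given $T$, choose $u\in[\theta T+2,\,T+2/\theta]$ with $Ng(u/N)\le du$,
and put $a=\min\{u-2,T\}$. Then $a\in[\theta T,T]$ and
$a+2\le u\le a+2/\theta$. Therefore
\begin{equation}\label{eq:window}
 \inf_{\theta T\le a\le T}\frac{M_{\pi_\#\mu}(\pi y,a)}a
 \le d+O_{d,\theta}\Bigl(\frac{\log T}T\Bigr),
\end{equation}
uniformly in $y$ and $i$. The left side is $o(1)$ at $y=0$, and also on
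any fixed finite set of layers, since these consist of finitely many
atoms. This proves the first assertion.

For the second, take $T=i_j^4$ along stages with $d_j<d$. The layers of
stage $j$ satisfy \eqref{eq:window}. For $y$ in an earlier layer,
\eqref{eq:global} and $F\le sN\le i_j^3$ give
$M_\mu(y,T)\le i_j^3+O(\log T)=o(T)$. For $y$ in a later layer,
\eqref{eq:coarse} gives $M_\mu(y,T)=o(T)$. Since
$M_{\pi_\#\mu}(\pi y,T)\le M_\mu(y,T)$, the assertion follows.
\end{proof}

We now choose the pairs $(\kappa,s)$. Enumerate the sets
\[
 \mathcal Q^\pm=\{(\kappa,s)\in\mathbb Q^2:
 0<\kappa\le1,\ 0\le s\le D^\pm(\kappa)\}.
\]
For odd $j$, let $\mathcal Q_j$ consist of the first $j$ members of
$\mathcal Q^-$. For even $j$, take these together with the first $j$
members of $\mathcal Q^+$. Note that $\mathcal Q^-\subset\mathcal Q^+$.

\begin{proposition}\label{prop:data}
If the set of pairs occurring in $\mathcal T_j$ is $\mathcal Q_j$ for
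every $j$, then the measure \eqref{eq:mu} has source data
$(\varphi,D^-,D^+)$. This holds for any choice of the screens and the
vectors $v$.
\end{proposition}

\begin{proof}
\emph{Intermediate dimensions.}
By (A3), $I_\theta(f_{\kappa,s})\le D^\pm(\theta)$ for
$(\kappa,s)\in\mathcal Q^\pm$. Apply Lemma~\ref{lem:upper} to the
identity map, with $d_j=D^-(\theta)$ for odd $j$ and $d_j=D^+(\theta)$
for even $j$. This gives $\dim_\theta^\pm\mu\le D^\pm(\theta)$.

Fix $(\kappa,s)\in\mathcal Q^\pm$. By \eqref{eq:global} and
\eqref{eq:FG}, the sequence $(z_i,i^2)$, taken over the layers that use
this pair, witnesses $f_{\kappa,s}$. For the minus sign it is dense,
by ($*$). Lemma~\ref{lem:witness} gives $\dim_\kappa^\pm\mu\ge s$.
Since $D^\pm=L_\infty^\pm$ is regular, $\dim_\theta^\pm\mu=D^\pm(\theta)$
for all $\theta$.

\emph{The spectrum.}
Let $0\le\lambda<\lambda'<1$ and fix $i_0$. For large $T$, and $y$ in a
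layer $i>i_0$, \eqref{eq:global} and \eqref{eq:H} give
\[
 M_\mu(y,T)-M_\mu(y,\lambda'T)
 \le(T+2)\Bigl(\varphi(\lambda)+\frac m{2i_0}\Bigr)+O(\log T).
\]
At $y=0$ the increment is $O(\log T)$. The remaining points are
finitely many isolated atoms, where it vanishes for large $T$. So
$\varphi_0(\lambda')\le\varphi(\lambda)$, and $\varphi_\mu\le\varphi$.

Conversely, for each rational $0\le s\le\varphi(0)=D^+(1)$, the pair
$(1,s)$ is used in infinitely many layers. Its profile is
$(s-\varphi)_+$. Let $0<\lambda'<\lambda''<1$, and take $N=i^2$ and
$T=N+2$ in a late layer of this kind. By \eqref{eq:global},
\[
 M_\mu(z_i,T)-M_\mu(z_i,\lambda'T)
 \ge F(N)-F(\lambda''N)-O(\log N)
 =N\min\{s,\varphi(\lambda'')\}-O(\log N).
\]
Taking the supremum over $s$ gives
$\varphi_0(\lambda')\ge\varphi(\lambda'')$. Right continuity of
$\varphi$ now gives $\varphi_\mu\ge\varphi$.
\end{proof}

With Theorem~\ref{thm:transversal}, this proves the first assertion of
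Theorem~\ref{thm:class}.

\section{Sharp projection bounds}\label{sec:sharp}

Let $S^m$ be the unit sphere of $\R^{m+1}\times\{0\}\subset\R^n$. It is
a screen of dimension $m$. It meets $V^\perp$ for every $V\in\G$,
because $\dim V^\perp+(m+1)>n$.

\begin{proof}[Proof of Theorems~\ref{thm:main}(ii) and~\ref{thm:radial}(ii)]
The source data of $\mu$ are admissible. For each pair in
$\mathcal Q_j$, put in $\mathcal T_j$ one pattern with
$\Sigma=\Sigma^*=S^m$. Let $\mu'$ be the resulting measure
\eqref{eq:mu}. It has the required data by
Proposition~\ref{prop:data}. For any $P_V$, each layer is controlled by
its profile $\Pi_mf_{\kappa,s}$. Lemma~\ref{lem:upper}, with
$d_j=L_m^-(\theta)$ for odd $j$ and $d_j=L_m^+(\theta)$ for even $j$,
gives
\[
 \dim_\theta^\pm\mu'_V\le L_m^\pm(\theta)
 \qquad\text{for every $V$ and $\theta$.}
\]
Theorem~\ref{thm:main}(i) gives equality for almost every $V$.

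Now let $n=m+1$ and $z\notin\spt\mu'$, so that $z\ne0$. A constant
multiple of $\pi_z$ is $1$-Lipschitz on $\spt\mu'\cup B(0,|z|/2)$. The
screen $S^m$ blocks it in every late layer: at each spine point, take
$p$ to point away from $z$. The same upper bound follows, and
Theorem~\ref{thm:radial}(i) with $\alpha=m$ gives equality almost
everywhere.
\end{proof}

To compute two special cases, observe that a nonincreasing concave
function on $[0,1]$ with $\varphi(1)=0$ satisfies the inequality in
(A1). Indeed, its average slope on $[\lambda\lambda',\lambda]$ is at
least its average slope on $[\lambda',1]$.

The first case shows that the two-parameter estimate of~\cite{ZZZZ},
optimized over $\kappa$, is the best bound in terms of $q$ and the
source functions alone.

\begin{proposition}\label{prop:q}
Let $\mu$ have source data $(\varphi,D^-,D^+)$ and $q=\qA\mu>0$. Put
$\widehat\varphi(\lambda)=\min\{D^+(1),q(1-\lambda)\}$ for
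$0\le\lambda<1$, and $\widehat\varphi=0$ on $[1,\infty)$. Then
$(\widehat\varphi,D^-,D^+)$ is admissible, and every measure with these
data has quasi-Assouad dimension $q$. Its bound \eqref{eq:L} satisfies
$\widehat L_\alpha^\pm\le L_\alpha^\pm$. If $D^\pm>0$, then
\begin{equation}\label{eq:Lhat}
 \widehat L_\alpha^\pm(\theta)=\sup_{0<\kappa\le1}
 \min\left\{D^\pm(\kappa),\
 \left[\frac1{\min\{\alpha,q\}}+\frac\kappa\theta
 \left(\frac1{D^\pm(\kappa)}-\frac1q\right)\right]^{-1}\right\},
 \quad0<\alpha<\infty.
\end{equation}
\end{proposition}

\begin{proof}
Condition (A1) holds by concavity, or trivially if $D^+(1)=\infty$,
and (A2) is clear. By Lemma~\ref{lem:phi},
$\varphi\le\widehat\varphi$, so $\widehat L_\alpha^\pm\le L_\alpha^\pm$.
In particular $D^\pm\le\widehat L_\infty^\pm\le L_\infty^\pm=D^\pm$,
which is (A3). Lemma~\ref{lem:phi} also gives the quasi-Assouad
dimension.

Put $\alpha'=\min\{\alpha,q\}$. The lower bound in \eqref{eq:Lhat}
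follows from \eqref{eq:two} and \eqref{eq:tauq} with $\alpha'$ in place
of $\alpha$. For the upper bound, define $f=f_{\kappa,s}$ using
$\widehat\varphi$, and put $b_0=\kappa(1-s/q)$. Then $f$ vanishes on
$[0,b_0)$, and $f(b)\le q(b-b_0)_+$ if $q<\infty$. Hence
\[
 \Pi_\alpha f(a)\le\min\{\alpha'(a-b_0)_+,\ sa,\ s\}.
\]
Suppose that $\Pi_\alpha f(a)\ge da>0$ on $[\theta t,t]$. Then $d\le s$,
$t\le s/d$ and $d\theta t\le\alpha'(\theta t-b_0)$. The last two
inequalities give
\[
 \frac1d\ge\frac1{\alpha'}+\frac{b_0}{\theta s}
 =\frac1{\alpha'}+\frac\kappa\theta\Bigl(\frac1s-\frac1q\Bigr).
\]
Since $s\le D^\pm(\kappa)$, this proves \eqref{eq:Lhat}.
\end{proof}

\begin{example}\label{ex:sqrt}
Let $\varphi(\lambda)=\sqrt{1-\lambda}$ on $[0,1]$, so that $q=\infty$.
Put $h=f_{1,1}=1-\varphi$ and $D^\pm(\theta)=I_\theta(h)$. If
$s<I_\kappa(h)$, some rescaling $h(ta)/t$ is at least $sa$ on
$[\kappa,1]$. It satisfies \eqref{eq:growth}, so it dominates
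$f_{\kappa,s}$. Rescaling does not change $I_\theta(\Pi_\alpha h)$, and
$D^\pm(1)=1$. Hence $L_\alpha^\pm(\theta)=I_\theta(\Pi_\alpha h)$ for
$0<\alpha\le\infty$, and the triple is admissible.

The profile $\Pi_1h$ equals $h$ on $[0,3/4]$ and $\min\{a-1/4,1\}$
afterwards. Each of $g=h$ and $g=\Pi_1h$ is convex until it reaches the
value $1$, and then constant. For such $g$ the best window has
$g(\theta t)=\theta$, and $I_\theta(g)=1/t$. Therefore
\[
 D^\pm(\theta)=\frac1{2-\theta},\qquad
 L_1^\pm(\theta)=
 \begin{cases}
 1/(2-\theta),&0<\theta\le1/2,\\
 4\theta/(4\theta+1),&1/2\le\theta\le1.
 \end{cases}
\]
By \eqref{eq:Lhat}, the best bound from $q$ and $D^\pm$ at $\theta=1$ is
\[
 \sup_\kappa\min\Bigl\{\frac1{2-\kappa},\frac1{1+\kappa(2-\kappa)}\Bigr\}
 =\frac{\sqrt5-1}2.
\]
\end{example}

\section{Sharp exceptional-set exponents}\label{sec:sharpexc}

Screens of dimension $\alpha<m$ block fewer directions but hide light
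points more effectively. We use the direction sets of
\cite[Theorem~8.1]{ZZZZ}. For $0<\alpha\le m$, choose a compact
$\alpha$-Ahlfors regular set $S\subset\R^m$. In
$\R^n=\R\times\R^m\times\R^{n-m-1}$, put
\[
 \Sigma_\alpha=\Bigl\{\frac{(1,w,0)}{|(1,w,0)|}:w\in S\Bigr\},\qquad
 V_{w,A}=\{(-w\cdot u,\,u,\,Au):u\in\R^m\}.
\]
Let $E_\alpha$ consist of the planes $V_{w,A}$ with $w\in S$ and $A$ in
the unit cube of $(n-m-1)\times m$ matrices. This chart is bi-Lipschitz
on compact sets, so $\HH^{n_0+\alpha}(E_\alpha)>0$. The screen
$\Sigma_\alpha$ meets $V^\perp$ for every $V\in E_\alpha$.

\begin{proof}[Proof of Theorem~\ref{thm:exc}(ii) and (iii)]
The upper bound in (ii) follows from (i) if $\beta^\pm\le m$, and is
trivial otherwise. For the lower bound, fix $0<\alpha\le m$ and use
$\Sigma=\Sigma^*=\Sigma_\alpha$ in every pattern.
Proposition~\ref{prop:data} and Lemmas~\ref{lem:blocked}
and~\ref{lem:upper} give a measure $\mu'$ with the prescribed data and
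\[
 \dim_\theta^\pm\mu'_V\le L_\alpha^\pm(\theta),
 \qquad V\in E_\alpha,\quad0<\theta\le1.
\]
If $\alpha<\beta^\pm$, the right side is less than $d$, so the
exceptional set contains $E_\alpha$. Let $\alpha$ increase to
$\min\{\beta^\pm,m\}$.

For (iii), use $\Sigma=\Sigma^*=\Sigma_{\alpha_j}$ throughout stage $j$,
where each rational number in $(0,m]$ occurs as $\alpha_j$ for
infinitely many odd $j$. The source data are unchanged. For rational
$\alpha$ and $V\in E_\alpha$, Lemma~\ref{lem:upper} applies with
$d_j=L_\alpha^-(\theta)$ at these stages and $d_j=\infty$ at the others.
Hence $\dim_\theta^-\mu'_V\le L_\alpha^-(\theta)$ for all $\theta$.
For any $\theta$ and $d$, the set $\{V:\dim_\theta^-\mu'_V<d\}$
therefore contains $E_\alpha$ for every rational $\alpha\le m$ below
$\beta^-(\theta,d)$.
\end{proof}

By Proposition~\ref{prop:exc}, the measure used for (ii) satisfies
$\dim_\theta^\pm\mu'_V=L_\alpha^\pm(\theta)$ for all $\theta$, on a set
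of positive $\HH^{n_0+\alpha}$-measure. We now identify the exponent
when only $q$ and the source functions are given.

\begin{corollary}\label{cor:bstar}
Let $D$ be $D^+$ or $D^-$, let $0<d\le D(\theta)$ be finite, and put
\[
 \kappa_d=\inf\{\kappa:D(\kappa)\ge d\},\qquad
 \frac1{b_*}=\frac1d-\frac{\kappa_d}\theta\Bigl(\frac1d-\frac1q\Bigr).
\]
The corresponding exponent $\beta$ is at most $b_*$, with equality for
the data $(\widehat\varphi,D^-,D^+)$. Consequently, among measures with
given $q$, $D^-$ and $D^+$, the supremum of the dimensions of the
exceptional sets is $n_0+\min\{b_*,m\}$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:q} and Theorem~\ref{thm:exc}, it suffices to
prove the equality. We have $d\le b_*\le q$, since
$\kappa_d\le\theta$. The function $\psi(\kappa)=\kappa(1/D(\kappa)-1/q)$
is continuous and nondecreasing \cite[(4.9)]{ZZZZ}.

If $\kappa_d=0$, then $b_*=d$. Letting $\kappa\downarrow0$ in
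\eqref{eq:Lhat} gives $\widehat L_d(\theta)\ge d$, and
$\widehat L_\alpha\le\alpha$ always holds.

If $\kappa_d>0$, then $D(\kappa_d)=d$ and
$1/b_*+\psi(\kappa_d)/\theta=1/d$. For finite $b_*$, the term
$\kappa=\kappa_d$ gives $\widehat L_{b_*}(\theta)\ge d$. For
$\alpha<b_*$, choose $\kappa'<\kappa_d$ with
$1/\alpha+\psi(\kappa')/\theta>1/d$. The minimum in \eqref{eq:Lhat} is
at most $D(\kappa')<d$ for $\kappa\le\kappa'$, and at most
$[1/\alpha+\psi(\kappa')/\theta]^{-1}<d$ for $\kappa\ge\kappa'$.
Hence $\widehat L_\alpha(\theta)<d$.
\end{proof}

\section{Attainable projection dimensions}\label{sec:class}

It remains to prescribe the projected dimensions direction by
direction. We need screens with small apertures.

\begin{lemma}\label{lem:aperture}
Let $O\subset\G$ be open and let $V_0\in O$. There is a screen $\Sigma$
of dimension $m$ that misses $V_0^\perp$ and meets $V^\perp$ for every
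$V\notin O$.
\end{lemma}

\begin{proof}
For $V_1\ne V_0$, choose a unit vector
$p\in V_1^\perp\setminus V_0^\perp$, and put $W=V_1\oplus\R p$. In the
unit sphere of $W$, take a closed cap about $p$ that misses
$V_0^\perp$. Every $V^\perp$ contains a unit vector of $W$. Since
$V_1^\perp\cap W=\R p$, such vectors approach $\{p,-p\}$ as $V\to V_1$.
So the cap meets $V^\perp$ for all $V$ near $V_1$. By compactness, a
nonempty finite family of these caps serves for all $V\notin O$. Their
union is $m$-Ahlfors regular.
\end{proof}

If $v$ is a unit vector in $V_0^\perp$, then a pattern with this $v$
and this $\Sigma$ has $V_0$ in its aperture.

\begin{proof}[Proof of Theorem~\ref{thm:class}]
The first assertion was proved in Section~\ref{sec:layers}. That (a)
implies (b) follows from Theorem~\ref{thm:main}(i), the regularity of
dimension functions, and the measurability recalled in
Section~\ref{sec:exc}. Assume (b).

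\emph{Construction.}
The set $\mathcal Q_j$ was formed from at most $2j$ choices of a sign
and a pair $(\kappa,s)\in\mathcal Q^\pm$. For each of them, put
\[
 Y=\{V:\Phi^\pm(V,\kappa)>s\},
\]
and choose a compact set $X$ and an open set $O$ with
$X\subset Y\subset O$ and $\gamma(O\setminus X)\le j^{-3}$. By
Lemma~\ref{lem:aperture} and compactness, there are finitely many
patterns $(\kappa,s,v,\Sigma,S^m)$ whose apertures cover $X$, and whose
screens $\Sigma$ meet $V^\perp$ for all $V\notin O$. Put these in
$\mathcal T_j$, together with one pattern $(\kappa,s,v,S^m,S^m)$. Let
$\mu$ be the measure \eqref{eq:mu}. It has the prescribed source data
by Proposition~\ref{prop:data}.

Let $\mathcal B_i$ be the set given by Lemma~\ref{lem:open} for layer
$i$. Both $\sum_j2j\cdot j^{-3}$ and $\sum_ii^5\rho^{mi}$ converge. By
the Borel--Cantelli lemma, almost every $V$ lies in none of the sets
$O\setminus X$ of late stages, and in only finitely many of the sets
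$\mathcal B_i$. Fix such a $V$, with $P_Vv_0\ne0$, for which the
conditions in (b) hold.

\emph{Upper bounds.}
Consider a pattern of a late stage, with its sign and its sets $X,Y,O$.
If $\Sigma$ meets $V^\perp$, its layers are controlled by
$\Pi_mf_{\kappa,s}$, and
\[
 I_\theta(\Pi_mf_{\kappa,s})\le L_m^\pm(\theta)\le\Phi^\pm(V,\theta).
\]
Otherwise $V\in O$, and hence $V\in X\subset Y$. Regularity of
$\Phi^\pm(V,\cdot)$ then gives
$s\min\{1,\theta/\kappa\}\le\Phi^\pm(V,\theta)$. The screen
$\Sigma^*=S^m$ blocks $P_V$, so the layers are controlled by $f^*$, and
\eqref{eq:fstar} gives $I_\theta(f^*)\le\Phi^\pm(V,\theta)$.

Odd stages use only the minus sign, and $\Phi^-\le\Phi^+$. Thus
Lemma~\ref{lem:upper} applies with $d_j=\Phi^-(V,\theta)$ for odd $j$
and $d_j=\Phi^+(V,\theta)$ for even $j$. It yields
$\dim_\theta^\pm\mu_V\le\Phi^\pm(V,\theta)$ for all $\theta$.

\emph{Lower bounds.}
We first check that the projected layers are separated. Put
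$\delta=|P_Vv_0|$. If $i\ne i'$ are both large, the projection of layer
$i'$ is at distance at least
$\delta|\rho^i-\rho^{i'}|-\rho^{2i'}\ge\delta\rho^i/2$ from $P_Vz_i$.
The remaining layers and the origin project onto a fixed finite set.
For large $i$, its distance from $P_Vz_i=\rho^iP_Vv_0$ is at least
$\delta\rho^i$. So, for fixed $a>0$ and large $i$, only layer $i$
projects into $B(P_Vz_i,\rho^{ai^2})$.

Let $\kappa\in(0,1]$ and $0\le s<\Phi^\pm(V,\kappa)$ be rational. Then
$(\kappa,s)\in\mathcal Q^\pm$. At every late stage that uses this sign,
$V\in Y\subset O$, and hence $V\in X$. So $V$ lies in the aperture of a
pattern with the pair $(\kappa,s)$. For the layers $i$ built from these
patterns, put $N=i^2$. If $a>b\ge\kappa$ and $i$ is large,
Lemma~\ref{lem:open} and \eqref{eq:FG} give
\[
 M_{\mu_V}(P_Vz_i,aN)\ge F(aN-i-1)-O(\log i)
 \ge Nf_{\kappa,s}(b)-o(N).
\]
Thus $(P_Vz_i,i^2)$ witnesses the profile $g$ that vanishes on
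$[0,\kappa)$ and equals $f_{\kappa,s}$ on $[\kappa,\infty)$. The minus
sign is used at every stage, so for that sign the witness is dense,
by~($*$). Since $I_\kappa(g)\ge s$, Lemma~\ref{lem:witness} gives
$\dim_\kappa^\pm\mu_V\ge s$. Therefore
$\dim_\theta^\pm\mu_V\ge\Phi^\pm(V,\theta)$ for rational $\theta$, and
for all $\theta$ by regularity.
\end{proof}

\paragraph{Further questions.}
Two points about exceptional sets are not settled here. For upper
dimensions with $\beta^+\le m$, we do not know whether a single measure
can attain the supremum in Theorem~\ref{thm:exc}(ii). Alternating the
screens controls only a lower limit, since one screen need not be
hidden in the directions blocked by another. We also do not know for
which source data the radial exponent $1+\alpha$ in
Theorem~\ref{thm:radial}(i) is sharp when $\alpha<m$. Some cases are
treated in \cite[Section~8]{ZZZZ}.

\begin{thebibliography}{99}

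\bibitem{AMT}
N.~E. Angelini, U.~M. Molter and J.~M. Tejada,
\emph{Intermediate dimensions of measures: interpolating between
Hausdorff and Minkowski dimensions}, arXiv:2502.00772.

\bibitem{BR}
A.~Banaji and A.~Rutar,
\emph{Attainable forms of intermediate dimensions},
Ann. Fenn. Math. \textbf{47} (2022), 939--960.

\bibitem{BFF}
S.~A. Burrell, K.~J. Falconer and J.~M. Fraser,
\emph{Projection theorems for intermediate dimensions},
J. Fractal Geom. \textbf{8} (2021), 95--116.

\bibitem{FFK}
K.~J. Falconer, J.~M. Fraser and A.~K\"aenm\"aki,
\emph{Minkowski dimension for measures},
Proc. Amer. Math. Soc. \textbf{151} (2023), 779--794.

\bibitem{FFS}
K.~J. Falconer, J.~M. Fraser and P.~Shmerkin,
\emph{Assouad dimension influences the box and packing dimensions of
orthogonal projections}, J. Fractal Geom. \textbf{8} (2021), 247--259.

\bibitem{FH}
K.~J. Falconer and J.~D. Howroyd,
\emph{Packing dimensions of projections and dimension profiles},
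Math. Proc. Cambridge Philos. Soc. \textbf{121} (1997), 269--286.

\bibitem{FK}
J.~M. Fraser and A.~K\"aenm\"aki,
\emph{Attainable values for the Assouad dimension of projections},
Proc. Amer. Math. Soc. \textbf{148} (2020), 3393--3405.

\bibitem{HT}
K.~E. Hare and S.~Troscheit,
\emph{Lower Assouad dimension of measures and regularity},
Math. Proc. Cambridge Philos. Soc. \textbf{170} (2021), 379--415.

\bibitem{Mattila}
P.~Mattila, \emph{Fourier Analysis and Hausdorff Dimension},
Cambridge University Press, 2015.

\bibitem{Rutar}
A.~Rutar, \emph{Attainable forms of Assouad spectra},
Indiana Univ. Math. J. \textbf{73} (2024), 1331--1356.

\bibitem{ZZZZ}
S.~Zang, Y.~Zhao, Y.~Zhao and C.~Zhou,
\emph{Sharp projection bounds for intermediate dimensions of measures},
arXiv:2610.32808.

\bibitem{Zhang}
S.~Zhang, \emph{Box dimension profiles and intermediate dimensions},
arXiv:2610.11928.

\bibitem{ZZZZ2}
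Y.~Zhao, Y.~Zhao, C.~Zhou and S.~Zang,
\emph{Intermediate coverings, random images, and projections},
arXiv:2610.11680.

\end{thebibliography}
\end{document}
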